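\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Ms}{\mathbb M^{3\times3}_{\rm sym}}
\newcommand{\Md}{\mathbb M^{3\times3}_{\rm dev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
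\newcommand{\Kh}[1]{\mathcal K^{hom}_{#1}}
\newcommand{\tE}{\widetilde E}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dev}{{\rm dev}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}

\title[Error estimates for periodic elastoplastic plates]{Optimal error estimates for quasistatic evolutions of perfectly plastic plates with periodic microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Error estimates are proved for the two-scale model of thin, periodic, perfectly plastic plates of Bu\v zan\v ci\'c, Davoli and Vel\v ci\'c. They are uniform in time and hold for measurable microstructures and for every ratio between the thickness $h$ and the period $\eps$. For elliptic plates with regular data the error in the stress is of order $(h+\eps)^{1/4}$, with no assumption on the solution. On Lipschitz domains, data of class $H^s$, $s\neq1/2$, give the exponent $\min\{s/(1+2s),1/4\}$: unconditionally if $s\le1/6$, and otherwise if the limiting stress rate is of class $H^s$ near the boundary. Examples show that all these exponents are optimal.
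\end{abstract}
\maketitle

\section{Introduction}
This paper quantifies the passage from a thin perfectly plastic body, of thickness $h$ and with a microstructure of period $\eps$, to an effective plate. Bu\v zan\v ci\'c, Davoli and Vel\v ci\'c proved in \cite[Theorem 6.2]{BDV} that, if
$$h/\eps\to\gamma\in(0,+\infty),$$
then quasistatic evolutions of the body converge, along subsequences, to evolutions of a two-scale plate model with parameter $\gamma$. Their argument is based on compactness and gives no rate. It requires a mid-surface of class $C^2$ and finitely many Lipschitz phases, with interfaces of class $C^2$ outside a negligible compact set.

That theorem combines the dimension reduction of Davoli and Mora \cite{DM} with the homogenization theory of Francfort and Giacomini \cite{FG12,FG14}. The regimes $\gamma=0$ and $\gamma=+\infty$ are treated in \cite{BDV2} for ordered yield sets, and a model without ordering is obtained in \cite{BVZ} by first reducing the dimension in the presence of hardening. The relation between one-scale and two-scale limits is studied in \cite{FG26} for the static scalar problem. All these results are qualitative. In linear homogenization the two-scale error is of order $\eps^{1/2}$, see \cite{Gr04}. We know of no error estimate for perfectly plastic plates, even homogeneous ones.

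We now describe our results. They concern the stress, or equivalently the elastic strain, since displacements and plastic strains are in general not unique. Let $\err(t)$ be the $L^2$-distance between the unfolded three-dimensional stress and the two-scale stress, and let $\vartheta:=|h/\eps-\gamma|$. For data of class $H^s$ in the macroscopic variables, $s\ne1/2$, Theorem \ref{main} states that
\begin{equation}\label{intro}
\sup_{t}\err(t)\le C\Big(\err(0)+(h+\eps)^{\alpha(s)}+|\vartheta\log\vartheta|^{1/2}\Big),\qquad \alpha(s):=\min\Big\{\frac{s}{1+2s},\frac14\Big\},
\end{equation}
in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the mid-surface is Lipschitz and $s\le1/6$;
\item the mid-surface is a disc or an ellipse and $s=1$;
\item the mid-surface is Lipschitz and the two-scale stress rate is of class $H^s$ near its boundary.
\end{enumerate}
The elasticity tensor and the yield sets are only assumed to be measurable. If $\gamma=h/\eps$, they may also vary across the thickness, and $C$ is independent of $\gamma\in(0,+\infty)$. For arbitrary data we obtain strong convergence, uniformly in time (Corollary \ref{cor}).

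Theorem \ref{optimal} shows that $\alpha(s)$ cannot be increased in any of the three cases. In particular, the linear exponent $1/2$ fails already for a homogeneous plate with smooth boundary data, zero initial stress and an affine limiting stress. One question is left open. For smooth data on a general domain, and without the hypothesis in (c), our results only place the best exponent in $[1/8,1/4]$. We also make no claim on the optimality of the last term in \eqref{intro}.

The proof has two parts. First, we show that averaging in the macroscopic variable at a scale $\delta$ carries each of the two sets of admissible stresses close to the other (Proposition \ref{transfer}). Averages of two-scale stresses were used qualitatively in \cite{FG14,BDV}. Our estimate rests on an $L^1$ decomposition of displacements in the spirit of \cite{Gr08}. Second, we compare the evolutions by doubling the variables, as Kuznetsov did for conservation laws \cite{Ku}. A balance of the form $h/\delta+\delta$ is also familiar from total variation minimization \cite{WL}. Doubling the variables requires a self-adjoint averaging operator, whereas the usual averages which respect equilibrium are one-sided at the boundary. Cases (a) and (c) correspond to two ways of estimating the resulting defect. On an ellipse there is an operator with both properties, which we take from the theory of orthogonal polynomials on the ball \cite{DX}. Balls are also known to be special for the boundary regularity of plastic stresses \cite{BFM}.

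Section \ref{prel} collects preliminary facts, and Section \ref{setting} introduces the two problems. Section \ref{approx} contains the approximation tools, which are applied to admissible stresses in Section \ref{statics}. The error estimates are proved in Section \ref{dynamics}, and their optimality in Section \ref{opt}.

\section{Preliminaries}\label{prel}
\subsection{Notation}
Let $\omega\subset\R^2$ be a bounded Lipschitz domain, $I:=(-\frac12,\frac12)$, $\Omega:=\omega\times I$, $\cY:=\R^2/\mathbb Z^2$ and $Z:=I\times\cY$. We write $x=(x',x_3)$ and
$$\ell:=h+\eps,\qquad d:=\dist(\cdot,\partial\omega),\qquad \omega^\lambda:=\{\dist(\cdot,\omega)<\lambda\}.$$
Stresses and strains are extended by zero outside their domains. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2$, and $\|\cdot\|_q$ to $L^q$. We denote by $\xi_\dev$ and $\xi''$ the deviatoric part and the upper $2\times2$ minor of $\xi\in\Ms$, and by $\odot$ the symmetrized tensor product. Planar vectors and matrices are completed by zeros when needed.

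Besides the symmetric gradient $E$ we use
$$E_hv:=\sym\big[\nabla_{x'}v\,\big|\,h^{-1}\partial_3v\big],\qquad \tE_\gamma\mu:=\sym\big[\nabla_y\mu\,\big|\,\gamma^{-1}\partial_3\mu\big].$$
To a map $u=(\bar u,u_3)$ of $x'$, with values in $\R^2\times\R$, we associate the Kirchhoff--Love fields
$$L_hu:=(\bar u-x_3\nabla u_3,\;u_3/h),\qquad \cE u:=E\bar u-x_3\nabla^2u_3=E_hL_hu.$$
We often use that $|\cE u|\le|E\bar u|+|\nabla^2u_3|\le C\int_I|\cE u|\,dx_3$.

In any dimension, $\rho_\lambda$ is a nonnegative radial mollifier, supported in the ball $B_\lambda$, with nonnegative Fourier transform. We set $\chi_\eps:=\eps^{-2}\one_{(-\eps/2,\eps/2)^2}$. Convolutions act on $x'$ unless stated otherwise. Finally, $\zeta_r:\R^2\to[0,1]$ is smooth, equals $1$ on $\{d\le r/2\}$ and $0$ on $\{d\ge r\}$, and satisfies $|\nabla^i\zeta_r|\le Cr^{-i}$ for $i\le3$.

\subsection{Poincar\'e--Korn and translation estimates}
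If $U\subset\R^N$ is a bounded Lipschitz domain and $v\in BD(U)$, then $v$ has a trace in $L^1(\partial U)$, and there is an infinitesimal rigid motion $R$ with
\begin{equation}\label{PK}
\|v-R\|_{L^{N/(N-1)}(U)}\le C|Ev|(U),
\end{equation}
see \cite[Chapter II]{Te}. Thus every bounded linear operator on $L^{N/(N-1)}(U)$ which annihilates rigid motions is controlled by $|Ev|(U)$. On $Z$ one can take $R$ constant, see \cite[Theorem 4.6]{BDV}.

\begin{lemma}\label{BDtrans}
Let $g\in C^\infty(\bar Z;\R^3)$ be extended by zero to $\R\times\cY$. For $|\xi|\le1$, and locally uniformly in $\gamma\in(0,+\infty)$,
$$\|g(\cdot+\xi)-g\|_{6/5}\le C|\xi|^{1/4}\big(\|g\|_{L^1(Z)}+\|\tE_\gamma g\|_{L^1(Z)}\big).$$
\end{lemma}
\begin{proof}
We may assume that $\gamma=1$ and that the bracket equals $1$. By the trace theorem $g$ is bounded in $BD(\R\times\cY)$, hence in $L^{3/2}$. Mollifying in all variables and using \eqref{PK} on cubes of side $\lambda$, we get $\|g-\rho_\lambda*g\|_1\le C\lambda$. Also $\|\nabla\rho_\lambda*g\|_1\le C/\lambda$. The choice $\lambda=|\xi|^{1/2}$ gives $\|g(\cdot+\xi)-g\|_1\le C|\xi|^{1/2}$, and we interpolate with $L^{3/2}$.
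\end{proof}

\begin{lemma}\label{frac}
Let $s\in(0,1]\setminus\{\frac12\}$ and $\bar s:=\min\{s,\frac12\}$. Let $F,G\in H^s(U)$ take values in a Hilbert space and be extended by zero. For $|\xi|\le1$,
$$|\la G,F(\cdot+\xi)-F\ra|\le C|\xi|^{2\bar s}\|F\|_{H^s(U)}\|G\|_{H^s(U)},\qquad \|F(\cdot+\xi)-F\|\le C|\xi|^{\bar s}\|F\|_{H^s(U)}.$$
\end{lemma}
\begin{proof}
The second bound follows from the first with $G=F$. If $s<\frac12$, extension by zero is bounded in $H^s$ and Plancherel's formula applies. If $s>\frac12$, let $\tilde F\in H^s(\R^N)$ be an extension of $F$. Then
$$|\la G,\tilde F(\cdot+\xi)-\tilde F\ra|\le C|\xi|\,\|G\|_{H^{1-s}(\R^N)}\|\tilde F\|_{H^s(\R^N)},$$
and $1-s<\frac12$. The remaining term $\la G,(F-\tilde F)(\cdot+\xi)\ra$ is an integral over the $|\xi|$-neighbourhood of $\partial U$. There both factors have $L^2$-norm of order $|\xi|^{1/2}$, by the trace theorem.
\end{proof}

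\subsection{Evolution inequalities}\label{moreau}
Let $\cK$ be a closed convex subset of a Hilbert space, let $\A$ be bounded, self-adjoint and coercive, and let $f$ be integrable on $(0,T)$. For every initial value in $\cK$ there is a unique absolutely continuous $\sigma:[0,T]\to\cK$ such that, for a.e.\ $t$,
\begin{equation}\label{VI}
\la\A\dot\sigma-f,\sigma-\tau\ra\le0\qquad\text{for every }\tau\in\cK,
\end{equation}
see \cite{Mo}. Testing with $\tau=\sigma(t')$ and letting $t'\to t$ from both sides gives $\la\A\dot\sigma-f,\dot\sigma\ra=0$. Hence $\|\dot\sigma\|\le C\|f\|$.

\section{Setting of the problem}\label{setting}
\subsection{Constitutive assumptions and admissible stresses}
The elasticity tensor $\C$ and the yield set $K$ are measurable functions of $(x_3,y)\in Z$. Each $\C(x_3,y)$ is a symmetric operator on $\Ms$, each $K(x_3,y)\subset\Md$ is closed and convex, and
\begin{equation}\label{bounds}
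r_c\le\C\le R_c,\qquad \{\xi\in\Md:|\xi|\le r_K\}\subset K\subset\{|\xi|\le R_K\}
\end{equation}
for some positive constants. We put $\A:=\C^{-1}$. Unless stated otherwise, $c$, $C$ and all smallness requirements depend only on $\omega$ and on the constants in \eqref{bounds}. We always assume that $\ell$ is small.

A field $\tau\in L^2_{loc}(\R^2\times\bar I;\Ms)$ is \emph{equilibrated in} $U\subset\R^2$ if $\int\tau:E_hv=0$ for all $v\in C_c^\infty(U\times\bar I;\R^3)$. This includes the absence of tractions on $U\times\partial I$.

\begin{definition}
The set $\cK_h$ consists of all $\sigma\in L^2(\Omega;\Ms)$ which are equilibrated in $\omega$ and satisfy $\sigma_\dev(x)\in K(x_3,x'/\eps)$ a.e. The set $\Kh\gamma$ consists of all $\Sigma\in L^2(\omega\times Z;\Ms)$ with $\Sigma_\dev\in K$ a.e.\ and
$$\la\Sigma,\cE u+\tE_\gamma\mu\ra=0\qquad\text{for all }u\in C_c^\infty(\omega;\R^3),\ \mu\in C_c^\infty(\omega\times\bar Z;\R^3).$$
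\end{definition}
These are the sets of \cite[Section 5.3]{BDV}, written in weak form. Averaging the minor of $\cE u+\tE_\gamma\mu$ over $\cY$ gives $\cE u$, so that
\begin{equation}\label{split}
\|\cE u\|_1+\|\tE_\gamma\mu\|_1\le3\|\cE u+\tE_\gamma\mu\|_1.
\end{equation}

Let $X:=L^2(\R^2\times Z;\Ms)$. We view its elements as functions of $z\in\R^2$ with values in $L^2(Z)$. The unfolding operator \cite{CDG} is the isometry from $L^2(\R^2\times I;\Ms)$ into $X$ given by
$$\cT\sigma(z,x_3,y):=\sigma(\pi(z,y),x_3),\qquad \pi(z,y):=\eps\lfloor z/\eps\rfloor+\eps y,\quad y\in[0,1)^2.$$
Strong two-scale convergence means strong convergence of the unfolded fields. Integrating cell by cell we find
\begin{equation}\label{unf}
\|\cT f-f\|\le C\sup_{|\xi|\le2\eps}\|f(\cdot+\xi)-f\|,\qquad \xi\in\R^2.
\end{equation}
If $\gamma=h/\eps$ and $\Sigma\in\Kh\gamma$, then $\Sigma^z(x):=\Sigma(z,x_3,x'/\eps)$ is equilibrated in $\R^2$ for a.e.\ $z$.

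The yield condition does not bound the pressure. The next lemma bounds its local averages.

\begin{lemma}\label{pressure}
Let $\gamma=h/\eps$, $\sigma\in\cK_h$ and $\Sigma\in\Kh\gamma$. Then $\tau=\sigma$ and, for a.e.\ $z$, $\tau=\Sigma^z$ satisfy
\begin{equation}\label{local}
\fint_{B\times I}|\tau|^3\,dx\le C\qquad\text{for every disc $B$ of radius at least $h$}.
\end{equation}
Consequently, for a.e.\ $z$ and every disc $B$ of radius at least $\ell$,
\begin{equation}\label{local2}
\|\Sigma(z)\|_{L^3(Z)}\le C,\qquad \fint_B\|\cT\sigma(z_1)\|^2_{L^2(Z)}\,dz_1\le C.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{local} for radius $h$. The set $B\cap\omega$ is contained in a domain $U\subset\omega$ of diameter at most $Ch$ which is star-shaped with respect to a disc of radius $ch$: take $B$ itself, or a sufficiently tall piece of a Lipschitz epigraph. For $\tau=\Sigma^z$ take $U=B$. After a dilation in $x'$ we may assume $h=1$.

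Fix a bump function $\varphi\in C_c^\infty(U\times I)$ with unit integral. It is the divergence of $e_3\int_{-1/2}^{x_3}\varphi$. Given $g\in C_c^\infty(U\times I)$, apply Bogovskii's operator \cite[Lemma III.3.1]{Ga} to $g-\varphi\int g$. We obtain $v\in C_c^\infty(U\times\bar I;\R^3)$ with $\dv v=g$ and $\|\nabla v\|_{3/2}\le C\|g\|_{3/2}$. Hence
$$\Big|\int g\operatorname{tr}\tau\Big|=3\Big|\int\tau_\dev:Ev\Big|\le C\|g\|_{3/2}.\qedhere$$
\end{proof}

\subsection{Stress evolutions}
The boundary datum is an absolutely continuous map $w=(\bar w,w_3)$ from $[0,T]$ into $H^1(\omega;\R^2)\times H^2(\omega)$. We set $L:=\int_0^T\|\dot w\|_{H^1\times H^2}\,dt$.

\begin{definition}\label{evol}
Given $\sigma^h_0\in\cK_h$ and $\Sigma_0\in\Kh\gamma$, we denote by $\sigma^h$ and $\Sigma$ the solutions of \eqref{VI} with these initial values and $f=\cE\dot w$. For $\sigma^h$ the constraint is $\cK_h$ and the operator is $\A(x_3,x'/\eps)$. For $\Sigma$ they are $\Kh\gamma$ and $\A(x_3,y)$. We set
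$$\err(t):=\|\cT\sigma^h(t)-\Sigma(t)\|.$$
\end{definition}
This is Moreau's formulation of perfect plasticity, which needs no regularity of the microstructure. The next statement connects it with the energetic formulation and uses the notation of \cite{BDV}.

\begin{proposition}\label{link}
Under the assumptions of \cite{BDV}, let $(u^h,e^h,p^h)$ be an $h$-quasistatic evolution in the sense of \cite[Definition 3.7]{BDV}. Then $\C(x'/\eps)\Lambda_he^h$ is the map $\sigma^h$ of Definition \ref{evol}.
\end{proposition}
\begin{proof}
Call this stress $\sigma$. By \cite[Theorem 3.6]{FG12} it takes values in $\cK_h$. We use the inequality of maximum plastic work,
$$\mathcal H_h(\Lambda_hp)\ge\la\tau,Ew-\Lambda_he\ra\qquad\text{for }\tau\in\cK_h,\ (u,e,p)\in\mathcal A_h(w).$$
Its version localized by a cut-off function vanishing near the edges $\partial\omega\times\partial I$ is \cite[Proposition 3.9 and Theorem 6.2]{FG12}. The cut-off can be removed as follows. Cover the edges by pieces of $\Omega$ of size $\lambda$. They meet a traction-free face, so the proof of Lemma \ref{pressure} bounds the mean of $|\tau|^3$ on each of them. By \eqref{PK}, the term containing the gradient of a cut-off at scale $\lambda$ is at most a constant times
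$$|E(u-w)|(N_\lambda)+\lambda^{-1}\int_{N_\lambda}|u-w|\,dx,$$
where $N_\lambda$ is the part of $\Omega$ within distance $C\lambda$ of the edges. This tends to zero with $\lambda$, by the trace theorem.

Applying the inequality to increments and using the energy balance, we get for $t_1<t_2$
$$\Big[\tfrac12\la\A(\sigma-\tau),\sigma-\tau\ra\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\la\cE\dot w,\sigma-\tau\ra\,dt.$$
The choice $\tau=\sigma(t_1)$ shows that $\sigma$ is absolutely continuous. Differentiation then gives \eqref{VI}.
\end{proof}

\section{Approximation results}\label{approx}
\subsection{Restoring equilibrium}
Since the yield sets contain a fixed ball, equilibrium need only be checked approximately.

\begin{lemma}\label{HB}
Let $D$ be $\Omega$ or $\omega\times Z$, with the corresponding yield sets, and let $\mathcal G$ be a linear subspace of $L^2(D;\Ms)$. Suppose that $\tau\in L^2(D;\Ms)$ satisfies $\dist(\tau_\dev,K)\le\eta$ a.e.\ and $|\la\tau,G\ra|\le\eta\|G\|_1$ for all $G\in\mathcal G$. Then there is $\tau'\perp\mathcal G$ with $\tau'_\dev\in K$ a.e.\ and $\|\tau'-\tau\|\le C\eta(1+\|\tau\|)$.
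\end{lemma}
\begin{proof}
By the Hahn--Banach theorem there is $\xi\in L^\infty(D;\Ms)$ with $|\xi|\le\eta$ and $\tau-\xi\perp\mathcal G$. By convexity and \eqref{bounds}, $\tau':=(1+2\eta/r_K)^{-1}(\tau-\xi)$ has the required properties.
\end{proof}

\subsection{Kirchhoff--Love approximation}
For $v=(v',v_3)\in C^\infty(\R^2\times\bar I;\R^3)$ we define
\begin{equation}\label{defu}
u^1:=\rho_h*\int_I(v',hv_3)\,dx_3,\qquad u:=\rho_h*u^1.
\end{equation}

\begin{lemma}\label{KL}
We have
\begin{equation}\label{KL1}
|\cE u^1(x)|+|\cE u(x)|\le C\fint_{B_{2h}(x')\times I}|E_hv|.
\end{equation}
Moreover, let $\tau$ satisfy \eqref{local} and be equilibrated in $U$, and let $\psi\in C_c^\infty(U)$. Then
\begin{equation}\label{KL2}
\Big|\int\psi\,\tau:(E_hv-\chi_\eps*\cE u)\,dx\Big|\le C\int\sup_{B_{5\ell}(x')}\big(\ell|\nabla\psi|+\ell^2|\nabla^2\psi|\big)\,|E_hv(x)|\,dx.
\end{equation}
\end{lemma}
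\begin{proof}
After the dilation $x'\mapsto x'/h$, the operators $v\mapsto L_hu^1$ and $v\mapsto L_hu$ do not depend on $h$. They reproduce rigid motions because $\rho_h$ is even. Hence \eqref{PK} gives \eqref{KL1} and, for every square $Q$ of side $h$,
$$\Big(\fint_{Q\times I}|v-L_hu|^{3/2}\Big)^{2/3}\le Ch\fint_{5Q\times I}|E_hv|.$$
We test the equilibrium of $\tau$ with $\psi(v-L_hu)$ and use \eqref{local} on a grid of such squares:
$$\Big|\int\psi\,\tau:(E_hv-\cE u)\Big|=\Big|\int\tau:(v-L_hu)\odot\nabla\psi\Big|\le Ch\sum_Q\sup_Q|\nabla\psi|\int_{5Q\times I}|E_hv|.$$
Next, $u-\chi_\eps*u=\rho_h*g$ with $g:=u^1-\chi_\eps*u^1$. Testing with $L_h(\psi\,\rho_h*g)$ gives
\begin{align*}
\Big|\int\psi\,\tau:\cE(\rho_h*g)\Big|&\le C\int|\tau|\Big(|\nabla\psi|\,\rho_h*(|\bar g|+|\nabla g_3|)+|\nabla^2\psi|\,\rho_h*|g_3|\Big)dx\\
&\le C\int\Big(\sup_{B_h(x')}|\nabla\psi|\,(|\bar g|+|\nabla g_3|)+\sup_{B_h(x')}|\nabla^2\psi|\,|g_3|\Big)dx',
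\end{align*}
where we moved the convolution onto $|\tau|$ and used \eqref{local}. Convolution with $\chi_\eps$ reproduces affine maps. For squares $Q$ of side $\eps$, \eqref{PK} and Poincar\'e's inequality therefore yield
$$\int_Q\big(|\bar g|+|\nabla g_3|+\eps^{-1}|g_3|\big)\le C\eps\int_{3Q\times I}|\cE u^1|.$$
Summing over a grid and using \eqref{KL1}, we obtain \eqref{KL2}.
\end{proof}

\subsection{Averaging kernels}
We call $\sigma\in L^2(\Omega;\Ms)$ \emph{balanced} if $\la\sigma,\cE u\ra=0$ for all $u\in C_c^\infty(\omega;\R^3)$. This means that
$$\dv\int_I\sigma''dx_3=0,\qquad \dv\dv\int_Ix_3\sigma''dx_3=0\qquad\text{in }\omega.$$
Elements of $\cK_h$, and $\cY$-averages of elements of $\Kh\gamma$, are balanced. For a kernel $k$ we write $\sigma^k(x):=\int k(x',z)\sigma(z,x_3)\,dz$. We denote by $k^\sharp(x',z)$ the supremum of $\sum_{i=1,2}\ell^i(|\nabla^i_{x'}k|+|\nabla_z^ik|)$ over $B_{7\ell}(x')\times B_{7\ell}(z)$.

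\begin{definition}
Let $\eps^{1/2}\le\eta\le1$. A smooth kernel $k\ge0$ on $\R^2\times\R^2$, with $k(\cdot,z)$ compactly supported for every $z$, is \emph{$\eta$-admissible} if:
\begin{enumerate}[label=(k\arabic*)]
\item $\supp k(x',\cdot)\subset\omega$ and $\int k(x',z)\,dz\le1$ for all $x'\in\omega$;
\item $\int k^\sharp(x',z)\,dz\le C\eta$ for all $x'\in\omega$;
\item $|\la\sigma^k,\cE u\ra|\le C\eta\|\cE u\|_1$ for all $u\in C_c^\infty(\omega^{2\ell};\R^3)$ and all balanced $\sigma$ such that $\fint_{B\times I}|\sigma|\le1$ on discs $B$ of radius at least $\ell$.
\end{enumerate}
The associated operator is $JF(z):=\one_\omega(z)\int k(z,z_1)F(z_1)\,dz_1$, for $F\in X$.
\end{definition}

\noindent{\bf Lipschitz domains.} Cover $\partial\omega$ by open sets $U_1,\dots,U_m$ such that $\omega$ is, in $U_j$, a Lipschitz epigraph in the direction of a vector $a_j$. Choose $0\le\theta_j\in C_c^\infty(U_j)$ whose sum is $1$ near $\partial\omega$. For $r$ small and $10\ell\le\delta\le cr$, put $a_0:=0$ and
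\begin{equation}\label{kernel}
\phi_0:=1-\zeta_r,\qquad\phi_j:=\zeta_r\theta_j,\qquad k(x',z):=\sum_{j=0}^m\phi_j(x')\rho_\delta(x'+\delta a_j-z).
\end{equation}
Then $\sum_j\phi_j=1$ on $\R^2$. We fix the lengths of the $a_j$ large, and then $c$ small, so that
\begin{equation}\label{cone}
\overline B_{\delta}(x'+\delta a_i+\lambda\delta a_j)\subset\omega\qquad\text{for }x'\in\omega^\delta\cap\supp\phi_i\cap\supp\phi_j,\quad0\le\lambda\le1.
\end{equation}

\begin{lemma}\label{lipkernel}
The kernel \eqref{kernel} is $\eta$-admissible with $\eta=\ell/\delta+\delta/r$.
\end{lemma}
\begin{proof}
Only (k3) needs a proof. For $u$ as in (k3) we have
\begin{equation}\label{collar}
\int_{\{d\le r\}}\big(|\bar u|+|\nabla u_3|+r^{-1}|u_3|\big)\le Cr\|\cE u\|_1.
\end{equation}
Indeed, on a line with unit direction $e$, the supremum of $|\bar u\cdot e|$ is at most the integral of $|E\bar u|$. In each chart there are two independent directions whose lines meet $\{d\le r\}$ in sets of length at most $Cr$. This bounds the term with $\bar u$, and likewise the term with $\nabla u_3$, also on $\{d\le Cr\}$. One more integration bounds $u_3$, which vanishes outside $\omega^\delta$.

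The fields $N:=\rho_\delta*\int_I\sigma''dx_3$ and $M:=\rho_\delta*\int_Ix_3\sigma''dx_3$ are bounded by $C$. Let $N_j:=N(\cdot+\delta a_j)$ and $M_j:=M(\cdot+\delta a_j)$. By \eqref{cone} and integration by parts,
$$\la\sigma^k,\cE u\ra=-\sum_j\int N_j:\bar u\odot\nabla\phi_j+\sum_j\int M_j:G_j,\qquad G_j:=2\nabla\phi_j\odot\nabla u_3+u_3\nabla^2\phi_j.$$
Since $\sum_jG_j=0$, we may replace $M_j$ by $M_j-M$. The second sum is thus bounded by $C\delta\sum_j\|\nabla G_j\|_1$, and by \eqref{collar} this is at most $C(\delta/r)\|\cE u\|_1$.

The first sum equals $\sum_{i,j}\int(N_j-N_i):\bar u\odot g$, where $g:=\phi_i\nabla\phi_j$. We join $\delta a_i$ to $\delta a_j$ by two segments meeting at $\delta(a_i+a_j)$. By \eqref{cone}, it suffices to estimate $\delta\int(a\cdot\nabla)\tilde N:\bar u\odot g$, where $|a|\le C$ and $\tilde N$ is a translate of $N$ which is divergence-free on $\supp g\cap\supp\bar u$. We use the identity
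$$(a\cdot\nabla)\bar u=2(E\bar u)a-\nabla(a\cdot\bar u),$$
as in the regularity theory for plastic stresses \cite{BF}. Two integrations by parts give
$$\int(a\cdot\nabla)\tilde N:\bar u\odot g=-\int\tilde N:\Big(2(E\bar u)a\odot g+\bar u\odot(a\cdot\nabla)g+(a\cdot\bar u)Eg\Big).$$
By \eqref{collar}, the right-hand side is bounded by $Cr^{-1}\|\cE u\|_1$.
\end{proof}

\noindent{\bf Ellipses.} The operator associated with \eqref{kernel} is not self-adjoint. On an ellipse a better choice is available.

\begin{lemma}\label{ellipse}
Let $\omega$ be the interior of an ellipse, and let $\delta\ge10\ell$ be small. There is a self-adjoint operator $\cP$ on $X$, given by a scalar kernel on $\omega\times\omega$, such that $0\le\cP\le1$ and
\begin{equation}\label{dirichlet}
\la F,(1-\cP)F\ra\le C\delta\|F\|^2_{H^1(\omega;L^2(Z))}\qquad\text{for }F\in H^1(\omega;L^2(Z)).
\end{equation}
Moreover, there is an $\eta$-admissible kernel, with $\eta=\ell/\delta+\delta$, such that $\|JF-\cP F\|\le C\eta$ for all $F$ in $\Kh{h/\eps}$ or in $\cT\cK_h$.
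\end{lemma}
\begin{proof}
Scalar kernels act componentwise, so the construction below can be transported by an affine map. We may thus assume that $\omega$ is the unit disc.

\noindent{\bf Step 1: \em The operator.} The projection of the sphere $S^3\subset\R^2\times\R^2$ on the first factor sends surface measure to a multiple of Lebesgue measure on $\omega$. We lift functions from $\omega$ to $S^3$ and let $\cP$ be the average with weight $e^{-|P-P'|^2/2\delta}$, $P,P'\in S^3$. Its kernel on $\omega$ is
$$k_0(x',z):=c_\delta\int_0^{2\pi}e^{-|P-P'|^2/2\delta}\,d\varphi,$$
where
$$P=\big(x',\sqrt{1-|x'|^2}\,(1,0)\big),\qquad P'=\big(z,\sqrt{1-|z|^2}\,(\cos\varphi,\sin\varphi)\big).$$
The constant $c_\delta\le C\delta^{-3/2}$ is chosen so that $\int_\omega k_0\,dz=1$. The kernel is symmetric, and positive semidefinite because the Gaussian is. Hence $0\le\cP\le1$. Also, $\la F,(1-\cP)F\ra=\frac12\iint k_0\|F(x')-F(z)\|_{L^2(Z)}^2$. Integrating the gradient of the lift along geodesics, and using rotational invariance, gives \eqref{dirichlet}.

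\noindent{\bf Step 2: \em $\cP$ preserves balanced fields.} We recall some facts from \cite{DX}. Let $\Pi_n$ be the space of polynomials of degree at most $n$ which are orthogonal in $L^2(\omega)$ to those of degree less than $n$. Their lifts are spherical harmonics of degree $n$. Indeed, averaging a polynomial on $S^3$ over the rotations of the second factor gives a polynomial in $x'$ of no larger degree. By the Funk--Hecke formula, $\cP$ acts on each $\Pi_n$ as a scalar.

If $p\in\Pi_n$ and $i=1,2$, integration by parts shows that the derivatives of $p$ of order $i$ are orthogonal, with weight $(1-|x'|^2)^i$, to all polynomials of degree less than $n-i$. Now let $N=\sum_nN_n$ be the expansion of a divergence-free field in $L^2(\omega)$. Testing with $(1-|x'|^2)\dv N_n\in H^1_0$ gives $\int(1-|x'|^2)|\dv N_n|^2=0$. Thus every $N_n$ is divergence-free, and so is $\cP N$. For a field $M$ with $\dv\dv M=0$ we argue in the same way, testing with $(1-|x'|^2)^2\dv\dv M_n\in H^2_0$.

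\noindent{\bf Step 3: \em Kernel bounds.} With $D:=(1-|x'|^2)(1-|z|^2)$ we have $\frac12|P-P'|^2=1-x'\cdot z-\sqrt D\cos\varphi$. Integration by parts in $\varphi$ gives
$$\partial_D\int_0^{2\pi}e^{\sqrt D\cos\varphi/\delta}\sin^{2j}\varphi\,d\varphi=\frac1{2(2j+1)\delta^2}\int_0^{2\pi}e^{\sqrt D\cos\varphi/\delta}\sin^{2j+2}\varphi\,d\varphi.$$
In particular $k_0$ is smooth up to the boundary. Since $(1-|z|^2)\sin^2\varphi\le|P-P'|^2$ and $k_0$ is symmetric,
\begin{equation}\label{gauss}
\sum_{i=0}^2\delta^i\big(|\nabla_{x'}^ik_0|+|\nabla_z^ik_0|\big)\le C\delta^{-3/2}\int_0^{2\pi}e^{-|P-P'|^2/4\delta}\,d\varphi.
\end{equation}
Let $k^*(x',z)$ be the supremum of the left-hand side, extended by zero outside $\bar\omega\times\bar\omega$, over $B_{20\ell}(x')\times B_{20\ell}(z)$. Moving $x'$ and $z$ by $C\ell$ moves $P$ and $P'$ by at most $C\delta^{1/2}$, which only changes the constants in \eqref{gauss}. The set $\{d\le C\ell\}$ lifts to a tube of radius $C\ell^{1/2}$ around a great circle, over which the Gaussian has integral at most $C\ell\delta^{1/2}$. Therefore
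\begin{equation}\label{kstar}
\int k^*(x',z)\,dz\le C,\qquad\int_{\{d\le20\ell\}}k^*(x',z)\,dz\le C\ell/\delta\qquad\text{for }x'\in\omega.
\end{equation}

\noindent{\bf Step 4: \em The admissible kernel.} For $|x'|\le1+8\ell$ set
$$k(x',z):=k_0\big(x'/(1+9\ell),z\big)\,(1-\zeta_\ell(z))\,\one_\omega(z),$$
and cut it off smoothly for larger $|x'|$. Property (k1) is clear. For $x'\in\omega$, both $k^\sharp(x',z)$ and $\sup_{B_\ell(z)}|k-k_0|(x',\cdot)$ are bounded by $C(\ell/\delta+\one_{\{d\le20\ell\}}(z))k^*(x',z)$. By \eqref{kstar} and \eqref{local2}, this gives (k2) and the bound on $JF-\cP F$. In the same way, for $\sigma$ as in (k3) and $x'\in\omega^{2\ell}$,
$$\int_I\big|\sigma^k(x)-\cP\sigma\big(x'/(1+9\ell),x_3\big)\big|\,dx_3\le C\ell/\delta.$$
By Step 2 the dilated field is balanced in $B_{1+9\ell}$, and (k3) follows.
\end{proof}

\section{Two-scale statics}\label{statics}
\subsection{Transfer of admissible stresses}
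\begin{proposition}\label{transfer}
Let $\gamma=h/\eps$ and let $k$ be $\eta$-admissible. For all $\Sigma\in\Kh\gamma$ and $\sigma\in\cK_h$,
$$\dist_X(J\Sigma,\cT\cK_h)+\dist_X(J\cT\sigma,\Kh\gamma)\le C\eta.$$
\end{proposition}
\begin{proof}
{\bf Step 1: \em From two scales to one.} Set $\tau(x):=\int k(x',z)\Sigma^z(x)\,dz$. By (k1), and since $0\in K$, this field satisfies the yield condition in $\Omega$. We have
$$\cT(\one_\omega\tau)(z,x_3,y)=\one_\omega(\pi(z,y))\int k(\pi(z,y),z_1)\Sigma(z_1,x_3,y)\,dz_1.$$
By (k2) and \eqref{local2}, the $L^2(Z)$-norm of $\cT(\one_\omega\tau)(z)-J\Sigma(z)$ is at most $C\eta$ if $d(z)>2\eps$, and at most $C$ otherwise. It vanishes outside $\omega^{2\eps}$. Hence $\|\cT(\one_\omega\tau)-J\Sigma\|\le C\eta$.

Let $v\in C_c^\infty(\omega\times\bar I;\R^3)$, and let $u\in C_c^\infty(\omega^{2\ell};\R^3)$ be given by \eqref{defu}. We apply \eqref{KL2} to $\Sigma^z$ and $\psi=k(\cdot,z)$, and integrate in $z$. By (k2),
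$$|\la\tau,E_hv\ra-\la\chi_\eps*\tau,\cE u\ra|\le C\eta\|E_hv\|_1.$$
Let $\bar\Sigma:=\int_\cY\Sigma\,dy$. Since $\chi_\eps*\Sigma^z(x)=\bar\Sigma(z,x_3)$, (k2) and \eqref{local2} give $\int_I|\chi_\eps*\tau-\bar\Sigma^k|\,dx_3\le C\eta$ on $\omega^{2\ell}$. Together with (k3) and \eqref{KL1}, this yields
$$|\la\chi_\eps*\tau,\cE u\ra|\le C\eta\|\cE u\|_1\le C\eta\|E_hv\|_1.$$
By Lemma \ref{HB}, $\one_\omega\tau$ lies within distance $C\eta$ of $\cK_h$.

\noindent{\bf Step 2: \em From one scale to two.} For $z\in\omega$ set
$$S(z,x_3,y):=\int k(z,\pi(z_1,y))\,\cT\sigma(z_1,x_3,y)\,dz_1.$$
By (k2) and \eqref{local2}, $\|S-J\cT\sigma\|\le C\eta$. By (k2) and \eqref{bounds}, $|(S-J\cT\sigma)_\dev|\le C\eta$ a.e. Thus $\dist(S_\dev,K)\le C\eta$ by (k1). Since unfolding preserves integrals,
\begin{equation}\label{fold}
\int_ZS(z):G=\int k(z,x')\,\sigma(x):G(x_3,x'/\eps)\,dx\qquad\text{for }G\in L^2(Z;\Ms).
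\end{equation}
Let $u$ and $\mu$ be test functions for $\Kh\gamma$. By \eqref{fold} and (k3), $|\la S,\cE u\ra|=|\la\sigma^k,\cE u\ra|\le C\eta\|\cE u\|_1$.

Now fix $z$ and put $G:=\tE_\gamma\mu(z)$. Then $G(x_3,x'/\eps)=E_hv(x)$, where $v(x):=\eps\mu(z,x_3,x'/\eps)$. The map associated with $v$ by \eqref{defu} is $\eps$-periodic, so its convolution with $\chi_\eps$ is constant. Hence the second term on the left of \eqref{KL2} vanishes. With $\psi=k(z,\cdot)$, the periodicity of $E_hv$ and (k2) give
$$\Big|\int_ZS(z):G\Big|\le C\|G\|_{L^1(Z)}\int k^\sharp(z,x')\,dx'\le C\eta\|G\|_{L^1(Z)}.$$
We integrate in $z$ and conclude by \eqref{split} and Lemma \ref{HB}.
\end{proof}

\subsection{Dependence on the ratio}
Let $\cV$ be the convolution with $\rho_\kappa$ in the variable $x_3$, followed by restriction to $I$. It is self-adjoint on $X$, and $0\le\cV\le1$.

\begin{proposition}\label{ratio}
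Let $K$ be independent of $x_3$, let $\gamma_1,\gamma_2\in[\gamma/2,2\gamma]$ and let $\kappa$ be small. With $C$ depending also on $\gamma$,
$$\dist_X(\cV\Sigma,\Kh{\gamma_2})\le C\big(|\gamma_1-\gamma_2||\log\kappa|+\kappa^{1/30}\big)\qquad\text{for all }\Sigma\in\Kh{\gamma_1}.$$
\end{proposition}
\begin{proof}
We fix $z$ and omit it. Let $p:=\frac13\operatorname{tr}\Sigma$. The tractions vanish on $\partial I\times\cY$, so $\Sigma$ remains divergence-free, for the scaled divergence, when it is extended in $x_3$ by zero or periodically. Up to a constant, $p$ is thus obtained from $\Sigma_\dev$ by second-order Riesz transforms on a flat three-dimensional torus. By the Calder\'on--Zygmund estimate, their norm in $L^q$ is at most $Cq$ for $q\ge2$. In view of \eqref{local2},
\begin{equation}\label{Lq}
\|\Sigma\|_{L^q(Z)}\le Cq\qquad\text{for }q\ge2.
\end{equation}

Let $r:=\kappa^{1/10}$. Take a smooth partition of unity $\phi_{-1},\phi_0,\phi_1$ on $\R$, at scale $r$, with $\phi_{\pm1}=1$ for $\pm x_3\ge\frac12-r$ and $\phi_{\pm1}=0$ for $\pm x_3\le\frac12-2r$. Using the extension by zero, set
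$$\Sigma_j:=(\rho_\kappa*_{x_3}\Sigma)(x_3+j\kappa,y),\qquad\cW\Sigma:=\sum_j\phi_j(x_3)\Sigma_j.$$
Then $\cW\Sigma$ satisfies the yield condition and vanishes for $|x_3|\ge\frac12$. By \eqref{Lq}, $\|\cW\Sigma-\cV\Sigma\|_{L^2(Z)}\le Cr^{1/3}$. For an affine function $g$ of $x_3$ we have $|\cW^*g-g|\le C(\kappa/r)\sup_I|g|$ on $I$. Integrating over $\omega\times Z$, we deduce that $|\la\cW\Sigma,\cE u\ra|\le C(\kappa/r)\|\cE u\|_1$ for $u\in C_c^\infty(\omega;\R^3)$.

By \eqref{split} and Lemma \ref{HB}, it remains to bound $\int_Z\cW\Sigma:\tE_{\gamma_2}\mu$ for smooth $\mu$ with zero mean and $\|\tE_{\gamma_2}\mu\|_{L^1(Z)}=1$. Let $D:=\operatorname{diag}(1,1,\gamma_2/\gamma_1)$, so that $\tE_{\gamma_1}(D\mu)=D(\tE_{\gamma_2}\mu)D$. Since $\sum_j\phi_j'=0$, Lemma \ref{BDtrans} and \eqref{Lq} give
$$\Big|\int_Z\cW\Sigma:\tE_{\gamma_1}(D\mu)\Big|=\frac1{\gamma_1}\Big|\sum_j\int_Z(\Sigma_j-\Sigma)e_3\cdot\phi_j'D\mu\Big|\le C\kappa^{1/4}r^{-2}=C\kappa^{1/20}.$$
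Replacing $\tE_{\gamma_1}(D\mu)$ by $\tE_{\gamma_2}\mu$ costs at most $C|\gamma_1-\gamma_2|\big(1+|\int_Z\cW p\,\partial_3\mu_3|\big)$. With $\lambda:=\kappa^4$ we write
$$\int_Z\cW p\,\partial_3\mu_3=\int_Z(\rho_\lambda*_y\cW p)\,\partial_3\mu_3-\int_Z\partial_3(\cW p)\,(\mu_3-\rho_\lambda*_y\mu_3).$$
The last integral is bounded by $C\kappa^{-1}\lambda^{1/4}=C$, by Lemma \ref{BDtrans} and \eqref{Lq}. Finally, $\rho_\lambda*_y\cW p$ is an average of $p$ with a kernel bounded by $C\kappa^{-9}$. By \eqref{Lq} it is bounded by $Cq\kappa^{-9/q}$, and we take $q=|\log\kappa|$.
\end{proof}

\section{Two-scale quasistatic evolutions}\label{dynamics}
Recall Definition \ref{evol} and the notation $\vartheta=|h/\eps-\gamma|$. In this section we assume that
\begin{equation}\label{hyp}
\text{either }\vartheta=0,\qquad\text{or }\vartheta\le\gamma/2\text{ and }\C,K\text{ are independent of }x_3.
\end{equation}
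Constants may depend on $\gamma$ only in the second case, which contains the setting of \cite{BDV}. We abbreviate $H^s:=H^s(\Omega;L^2(\cY;\Ms))$. Our first estimate holds for arbitrary data.

\begin{theorem}\label{general}
There is $\delta_0>0$ such that, for $10\ell\le\delta\le\delta_0$,
$$\sup_{[0,T]}\err^2\le C\Big(\err(0)^2+\sup_{|\xi|\le2\delta}\|\Sigma_0(\cdot+\xi)-\Sigma_0\|^2+L\Big(\frac\ell\delta+\delta^{1/3}+\vartheta|\log\delta|\Big)\Big),$$
where the translations act on $x\in\R^3$.
\end{theorem}

The following is the main result of the paper.

\begin{theorem}\label{main}
Let $s\in(0,1]\setminus\{\frac12\}$ and $\Sigma_0\in H^s$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $s\le1/6$;
\item $s=1$, $\omega$ is the interior of an ellipse, and $\cE\dot w\in L^1(0,T;H^1)$;
\item $\cE\dot w$ and $\zeta\dot\Sigma$ belong to $L^1(0,T;H^s)$, for some $\zeta\in C_c^\infty(\R^2)$ equal to $1$ near $\partial\omega$.
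\end{enumerate}
Then, for $h+\eps$ and $\vartheta$ small,
$$\sup_{[0,T]}\err\le C\Big(\err(0)+(h+\eps)^{\alpha(s)}+|\vartheta\log\vartheta|^{1/2}\Big),\qquad\alpha(s)=\min\Big\{\frac s{1+2s},\frac14\Big\}.$$
The constants depend also on $s$, $\zeta$, and on upper bounds for $L$ and for the norms in the hypotheses.
\end{theorem}

In particular, for zero initial stresses the exponent $\alpha(1/6)=1/8$ holds for every Lipschitz domain and every boundary datum.

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
We split the argument into four steps.

\noindent{\bf Step 1: \em A differential inequality.} Let $\kappa:=\delta^{30}$. If $\vartheta=0$, we replace $\cV$ by the identity. In case (b) we set $\cJ=\cJ_0:=\cV\cP$ and $r:=1$. Otherwise we use the kernel \eqref{kernel}, with $r$ to be chosen, and set
$$\cJ:=\cV J,\qquad\cJ_0F:=\cV(\rho_\delta*F).$$
Both operators are uniformly bounded and commute with $\A$. Moreover, $\cJ_0$ is self-adjoint and $0\le\cJ_0\le1$. Write $\Sigma^h:=\cT\sigma^h$ and $Q:=\cJ-\cJ_0$. Since $\cV$ commutes with $J$ and $\cP$, Lemmas \ref{lipkernel} and \ref{ellipse} and Propositions \ref{transfer} and \ref{ratio} give, at every time,
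\begin{equation}\label{near}
\dist(\cJ\Sigma,\cT\cK_h)+\dist(\cJ\Sigma^h,\Kh\gamma)\le C\eta,\qquad\eta:=\frac\ell\delta+\frac\delta r+\vartheta|\log\delta|.
\end{equation}
Consider the functional
\begin{align*}
\Phi&:=\tfrac12\la\A\Sigma^h,\Sigma^h\ra+\tfrac12\la\A\Sigma,\Sigma\ra-\la\A\Sigma^h,\cJ_0\Sigma\ra\\
&\phantom{:}=\tfrac14\la\A(1+\cJ_0)(\Sigma^h-\Sigma),\Sigma^h-\Sigma\ra+\tfrac14\la\A(1-\cJ_0)(\Sigma^h+\Sigma),\Sigma^h+\Sigma\ra.
\end{align*}
The seminorm $[F]:=\la F,(1-\cJ_0)F\ra^{1/2}$ satisfies $\|(1-\cJ_0)F\|\le[F]\le\|F\|$. Hence
\begin{equation}\label{equiv}
c\,(\err^2+[\Sigma]^2)\le\Phi\le C(\err^2+[\Sigma]^2).
\end{equation}
Outside case (b), $2[F]^2$ is an average of $\|F(\cdot+\xi)-F\|^2$ over translations with $|\xi'|\le\delta$ and $|\xi_3|\le\kappa$.

Let $f:=\one_\omega\cE(\dot w+u)$, where $u\in L^1(0,T;H^1_0(\omega;\R^2)\times H^2_0(\omega))$ is at our disposal. Since $\cE u$ is orthogonal to all admissible stresses, both evolutions solve \eqref{VI} with this $f$. In particular $\|\dot\Sigma^h\|+\|\dot\Sigma\|\le C\|f\|$. Testing with the admissible stresses provided by \eqref{near}, we get
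$$\la\A\dot\Sigma^h-\cT f,\Sigma^h-\cJ\Sigma\ra+\la\A\dot\Sigma-f,\Sigma-\cJ\Sigma^h\ra\le C\eta\|f\|.$$
On the other hand, $\dot\Phi=\la\A\dot\Sigma^h,\Sigma^h-\cJ_0\Sigma\ra+\la\A\dot\Sigma,\Sigma-\cJ_0\Sigma^h\ra$. Therefore
\begin{equation}\label{diff}
\dot\Phi\le C\eta\|f\|+\mathsf B+\mathsf F,
\end{equation}
where
\begin{align*}
\mathsf B&:=\la\A\dot\Sigma^h-\cT f,Q\Sigma\ra+\la\A\dot\Sigma-f,Q\Sigma^h\ra,\\
\mathsf F&:=\la\cT f-f,\Sigma^h-\cJ_0\Sigma\ra+\la f,(1-\cJ_0)(\Sigma^h+\Sigma)\ra.
\end{align*}

\noindent{\bf Step 2: \em Arbitrary data.} Take $r:=\delta^{2/3}$ and put $W:=\|\dot w\|_{H^1\times H^2}$. Extend $\dot w$ boundedly to $H^1(\R^2;\R^2)\times H^2(\R^2)$, and choose $u:=(1-\zeta_r)(\rho_r*\dot w-\dot w)$. The usual estimates for even mollifiers give $\|f\|\le CW$.

Let $\omega_*:=\omega\cap\{d>2r\}$. By \eqref{local2}, the fields $\Sigma^h$, $\Sigma$ and their images under $\cJ$ and $\cJ_0$ have $L^2$-norm at most $Cr^{1/2}$ outside $\omega_*$. Since $Q\Sigma$ and $Q\Sigma^h$ vanish on $\omega_*$, we get $|\mathsf B|\le Cr^{1/2}W$.

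Let $f_1:=\cE(\rho_r*\dot w)$ on $\R^2\times I$. Both $f-f_1$ and $\cT(f-f_1)$ vanish on $\omega_*$, so $f-f_1$ contributes at most $Cr^{1/2}W$ to $\mathsf F$. Since $\|f_1\|_{H^1(\R^2\times I)}\le CW/r$, \eqref{unf} gives
$$\|\cT f_1-f_1\|\le C\frac\eps rW,\qquad[f_1]\le C\frac{\delta+\kappa^{1/2}}rW.$$
Thus $\dot\Phi\le C(\eta+r^{1/2})W$. Integrating in time and using \eqref{equiv}, we obtain Theorem \ref{general}.

\noindent{\bf Step 3: \em Regular data.} We claim that in each of the cases (a)--(c)
\begin{equation}\label{goal}
\sup_{[0,T]}\err^2\le C\big(\err(0)^2+\delta^{2\bar s}+\ell/\delta+\vartheta|\log\delta|\big),\qquad\bar s=\min\{s,\tfrac12\}.
\end{equation}
Theorem \ref{main} then follows with $\delta:=\max\{\ell^{1/(1+2\bar s)},\vartheta^{1/(2\bar s)}\}$. In case (a), \eqref{goal} is a consequence of Theorem \ref{general} and Lemma \ref{frac}.

In cases (b) and (c) we take $u=0$. We have $[F]\le C\delta^{\bar s}\|F\|_{H^s}$ for $F\in H^s$. In case (c) this follows from Lemma \ref{frac}. In case (b) we use in addition \eqref{dirichlet} and $1-\cV\cP\le(1-\cV)+(1-\cP)$. By \eqref{unf}, also $\|\cT f-f\|\le C\delta^{\bar s}\|f\|_{H^s}$. The Cauchy--Schwarz inequality for $[\,\cdot\,]$ and \eqref{equiv} now yield
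\begin{equation}\label{F}
|\mathsf F|\le C\delta^{\bar s}\|f\|_{H^s}\Phi^{1/2},\qquad\Phi(0)\le C(\err(0)^2+\delta^{2\bar s}).
\end{equation}
In case (b) we have $\mathsf B=0$, and \eqref{goal} follows from \eqref{diff}, \eqref{F} and Young's inequality.

\noindent{\bf Step 4: \em The boundary term in case (c).} Fix $r$, independent of $\delta$, so that $\zeta=1$ on $\{d\le2r\}$. For $F$ supported in $\omega^\delta$ we then have $QF=Q(\zeta F)=\zeta QF$. The operator $Q$ is built from averages of translations of size at most $C\delta$, with fixed smooth weights $\phi_j$ whose sum is $1$. Lemma \ref{frac} therefore gives, for $F,G\in H^s$,
$$\|QF\|+\|Q^*F\|\le C\delta^{\bar s}|F|_s,\qquad|\la G,QF\ra|\le C\delta^{2\bar s}|F|_s|G|_s,$$
where $|\cdot|_s$ is the norm of $H^s(\omega;L^2(Z))$. These bounds hold on all of the latter space, on which $\A$ is bounded. By assumption, $\sup_t|\zeta\Sigma(t)|_s\le C$. Writing $\Sigma^h=\Sigma+(\Sigma^h-\Sigma)$, we find for $F$ supported in $\bar\omega$
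$$|\la\Sigma^h,QF\ra|+|\la F,Q\Sigma^h\ra|\le C|\zeta F|_s\big(\delta^{\bar s}\err+\delta^{2\bar s}\big).$$
Similarly, $|\la\cT f,Q\Sigma\ra|\le|\la\cT f-f,Q(\zeta\Sigma)\ra|+|\la f,Q(\zeta\Sigma)\ra|\le C\delta^{2\bar s}\|f\|_{H^s}$. Since
$$\mathsf B=\frac{d}{dt}\la\Sigma^h,Q\A\Sigma\ra-\la\Sigma^h,Q\A\dot\Sigma\ra-\la\cT f,Q\Sigma\ra+\la\A\dot\Sigma-f,Q\Sigma^h\ra,$$
we obtain $|\int_0^t\mathsf B|\le C(\delta^{\bar s}\sup\Phi^{1/2}+\delta^{2\bar s})$. Together with \eqref{diff} and \eqref{F}, this proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{cor}
Let $\C$ and $K$ be measurable functions of $y$ satisfying \eqref{bounds}. Fix $w$ and $\Sigma_0$, and let $h\to0$, $h/\eps\to\gamma\in(0,+\infty)$ and $\err(0)\to0$. Then $\sup_{[0,T]}\err\to0$. Under the hypotheses of \cite[Theorem 6.2]{BDV}, the limiting elastic strain of that theorem is $E=\A\Sigma$, and Theorems \ref{general} and \ref{main} bound $\sup_t\|\cT\Lambda_he^h(t)-E(t)\|$.
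\end{corollary}
\begin{proof}
Let first $h\to0$ and then $\delta\to0$ in Theorem \ref{general}. For the second claim use Proposition \ref{link}, and note that $\C E(0)\in\Kh\gamma$ by \cite[Proposition 5.12]{BDV}.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{BDV}, strong convergence at each time and convergence of the dissipations are observed in \cite[Remark 6.3]{BDV}. The latter is now quantitative as well. The splitting of $f$ in Step 2, with $r=\ell^{2/3}$, gives $|\la\Sigma^h,\cT f-f\ra|\le C\ell^{1/3}W$. By the energy balances, the dissipated energies differ by at most $C(1+L)(\sup\err+\ell^{1/3})$.
\end{remark}

\section{Optimality of the exponents}\label{opt}
In the examples below the limiting plastic flow concentrates on the lateral boundary. The three-dimensional body has to spread it over a layer much wider than $h$, and the error is created in this layer.

\begin{theorem}\label{optimal}
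Fix $\gamma\in(0,+\infty)$, let $\eps=h/\gamma$, and let $\C$ be the identity. The following hold for $h$ small.
\begin{enumerate}[label=(\roman*)]
\item There are a smooth convex domain, a constant yield set and a datum $w$, Lipschitz in $t$ and smooth in $x'$, with this property: for zero initial stresses, $\Sigma(t)=\min\{t,1\}\sigma_*$ with $\sigma_*$ affine in $x'$, and $\sup_{[0,2]}\err\ge ch^{1/4}$.
\item The same is true on the unit disc, with a yield set depending only on $x_3$.
\item Let $0<s<\frac12$. For the domain and the yield set of (i), there are a fixed smooth $w$, a fixed $T$, and initial stresses depending on $h$, such that $\Sigma(t)\equiv\Sigma_0$ and
$$\|\Sigma_0\|_{H^s}\le C,\qquad\err(0)\le Ch^{2\alpha(s)},\qquad\sup_{[0,T]}\err\ge ch^{\alpha(s)}.$$
\end{enumerate}
\end{theorem}

The plates in (i) and (iii) are homogeneous and satisfy the assumptions of \cite{BDV}.

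\begin{proof}
Fix a smooth nonincreasing $\Theta$, equal to $1$ near $0$ and to $0$ on $[\frac14,\infty)$. If $f=\cE\dot w$ is constant on $[t_1,t_2]$, then \eqref{VI} gives
\begin{equation}\label{EVI}
\int_{t_1}^{t_2}\la f,\sigma^h-\tau\ra\,dt\ge\tfrac12\|\sigma^h(t_2)-\tau\|^2-\tfrac12\|\sigma^h(t_1)-\tau\|^2\qquad\text{for }\tau\in\cK_h.
\end{equation}

\noindent{\bf Step 1: \em A criterion for (i) and (ii).} Let $\beta:=h^{1/2}$. Suppose that $\sigma_*\in\cK_h$ is a fixed affine planar field, that $\cE\dot w=\sigma_*$ on $[0,1]$, and that $\cE\dot w=f$ is constant on $[1,2]$. Then $\sigma^h(t)=t\sigma_*$ on $[0,1]$. Assume moreover:
\begin{enumerate}[label=(\Alph*)]
\item $\la f,\sigma-\sigma_*\ra\le C\delta+C(\delta^{1/2}+h\delta^{-3/2})\|\sigma-\sigma_*\|$ for all $\sigma\in\cK_h$ and $0<\delta\le1$;
\item there is $\tau\in\cK_h$ with $\|\tau-\sigma_*\|^2\le C\beta$ and $\la f,\tau-\sigma_*\ra\ge c\beta$.
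\end{enumerate}
By (A) with $\delta=\beta$ and \eqref{EVI}, $\sigma^h\to\sigma_*$ on $[1,2]$. Theorem \ref{general} then shows that $\Sigma(t)=\min\{t,1\}\sigma_*$. Next we test \eqref{EVI} with $\sigma_*+\lambda(\tau-\sigma_*)$, for a small fixed $\lambda>0$. By (B) there is $t\in[1,2]$ with $\la f,\sigma^h(t)-\sigma_*\ra\ge c\beta$. Applying (A) with $\delta$ a small multiple of $\beta$, we get $\|\sigma^h(t)-\sigma_*\|\ge c\beta^{1/2}$. Since $\|\cT\sigma_*-\sigma_*\|\le Ch^{1/2}$, it follows that $\err(t)\ge ch^{1/4}$.

\noindent{\bf Step 2: \em Proof of (i).} Let $\omega$ be smooth and convex, with $(0,\frac12)\times(-\frac12,\frac12)\subset\omega\subset(0,1)\times(-1,1)$. Set
$$n:=e_1\otimes e_1-e_3\otimes e_3+2e_2\odot e_3,\qquad K:=\{\xi\in\Md:|n:\xi|\le1,\ |\xi|\le10\}.$$
Fix $0\le\psi\in C_c^\infty(-\frac12,\frac12)$ with unit integral, and let $w_1:=(-\psi(x_2)\Theta(x_1),0,0)$ and $f:=\cE w_1$.

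Let $U=U(x_1)$ be smooth and nondecreasing, equal to $-1$ near $0$ and to $0$ on $[\frac14,\infty)$. The field $v:=\psi(x_2)(U,2hx_3U',-hx_3U')$ agrees with $w_1$ near $\partial\omega\times I$, and
$$E_hv=\psi U'n+R,\qquad|R|\le C(|U|+h|U'|+h|U''|),\qquad2R_{12}=\psi'U+2hx_3\psi U''.$$
Consequently, for $\sigma,\tau\in\cK_h$,
\begin{equation}\label{test}
\la f,\sigma-\tau\ra=\la E_hv,\sigma-\tau\ra\le\int_\Omega\psi U'(1-n:\tau)\,dx+\la R,\sigma-\tau\ra.
\end{equation}

Now let $w_*:=(x_1-\frac12x_1^2+x_2^2,0,0)$ and $w(t):=\min\{t,1\}w_*+(t-1)_+w_1$. Then
$$\sigma_*:=\cE w_*=(1-x_1)e_1\otimes e_1+2x_2\,e_1\odot e_2\in\cK_h.$$
Property (A) is \eqref{test} with $\tau=\sigma_*$ and $U=-\Theta(\cdot/\delta)$.

For (B), put $b(x_3):=\frac14-x_3^2$. For every Lipschitz function $g(x_1)$ the field
$$\tau_g:=2b'g\,e_1\odot e_2-2hbg'\,e_2\odot e_3$$
is equilibrated. Take $g:=-\frac12(1-x_1/\beta)_+$ and $\tau:=\sigma_*+\beta b\,e_1\otimes e_1+\tau_g$. Then $n:\tau$ equals $1-x_1$ for $x_1<\beta$, and $1-x_1+\beta b$ for $x_1>\beta$. Thus $\tau\in\cK_h$. Finally, $\|\tau-\sigma_*\|^2\le C\beta$ and $\la f,\tau-\sigma_*\ra=\beta/6$.

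\noindent{\bf Step 3: \em Proof of (ii).} We identify $x'$ with $z=|z|e^{i\theta}\in\mathbf C$. For a complex number $q$, let $M(q)$ be the symmetric matrix acting by $M(q)v=\overline{qv}$. If $F$ is holomorphic, then $M(F(z))$ is divergence-free. We take $\bar w(t):=t\bar z^2/2$ and $w_3:=0$, so that $f=\sigma_*=M(z)$. Define
\begin{gather*}
\nu:=e^{i\theta},\qquad a:=e^{-2i\theta},\qquad S(\theta):=I_{2\times2}+M\big((-\cos3\theta+3i\sin3\theta)\nu\big),\qquad B(x_3):=(\tfrac14-x_3^2)^2,\\
n(\theta):=a\odot\nu-(a\cdot\nu)\,e_3\otimes e_3+2B'\,(S\nu)\odot e_3,\\
K(x_3):=\{\xi\in\Md:\ |\xi|\le10,\ n(\theta):\xi\le1\text{ for all }\theta\}.
\end{gather*}
We have $a\cdot\nu=\cos3\theta$ and $n(\theta):M(q)=\operatorname{Re}(qe^{-i\theta})$. Thus $\sigma_*\in\cK_h$. Moreover, $S\nu=-2i\sin(3\theta)\,a$ and
\begin{equation}\label{flat}
n(\theta+\Delta):S(\theta)=\cos3(\theta+\Delta)-\cos3\theta\cos\Delta+3\sin3\theta\sin\Delta=O(\Delta^2).
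\end{equation}

To check (A), let $m:=-\delta^{-1}\Theta'(d/\delta)\ge0$ and
$$v:=\big(\Theta(d/\delta)\,a+2hBm\,S\nu,\ -hx_3m\,a\cdot\nu\big).$$
Then $v=2\dot w$ on $\partial\omega\times I$, and $E_hv=m\,n(\theta)+R$ with $|R|\le C(1+h\delta^{-2})\one_{\{d\le\delta\}}$. Since $n(\theta):(\sigma-\sigma_*)\le d$ for $\sigma\in\cK_h$, (A) follows as in \eqref{test}.

To check (B), take a smooth $g$ with $g'=-1$ on $[0,1]$ and $g=0$ on $[2,\infty)$, and let $G:=g(d/\beta)S(\theta)$. The field
$$\tau_1:=B''G+\xi,\qquad\xi:=-2hB'\dv G\odot e_3+h^2B\,(\dv\dv G)\,e_3\otimes e_3+4\beta(B')^2M(z-z^7),$$
is equilibrated, and $|\xi|\le C\beta$. For $d\le\beta$ we have $\dv G=\beta^{-1}S\nu+O(1)$, and therefore
$$n(\theta):\xi=\beta(B')^2\big(-2|S\nu|^2+4(1-\cos6\theta)\big)+O(h)=O(h).$$
Hence $n(\theta):\xi\le C(h+d)$ everywhere. For $|z|\ge\frac12$ and $|\Delta|\le\pi$, \eqref{flat} gives
$$n(\theta+\Delta):(\sigma_*+\lambda\tau_1)\le1-d-c\Delta^2+C\lambda(\Delta^2+h+d+\beta|\Delta|)\le1+C_1h,$$
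provided $\lambda>0$ is small and fixed. For $|z|\le\frac12$ the last bound is immediate. So $\tau:=(1+C_1h)^{-1}(\sigma_*+\lambda\tau_1)$ belongs to $\cK_h$, and $\|\tau-\sigma_*\|^2\le C\beta$. Since $\int_IB''=0$ and $z^7\perp z$ in $L^2(\omega)$, the product $\la f,\tau_1\ra$ is a fixed positive multiple of $\beta$. This proves (B).

\noindent{\bf Step 4: \em Proof of (iii).} We return to the notation of Step 2, now with $w(t):=tw_1$ and $\tau_0:=e_1\otimes e_1\in\cK_h$. Put
$$\delta:=h^{1/(1+2s)},\qquad\beta:=h/\delta=\delta^{2s}=h^{2\alpha(s)},$$
so that $\delta/\beta\to0$. Fix $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le2$ and unit integral. Define $U$ and $g$ by
$$U':=c_h\beta^{-1}\varphi(x_1/\beta)\big(1+\cos(x_1/\delta)\big),\qquad U(0):=-1,\qquad g:=hU'',$$
where $c_h\to1$ is chosen so that $U(\beta)=0$. The function $g$ is supported in $(0,\beta)$ and equals $-\varphi(x_1/\beta)\sin(x_1/\delta)+o(1)$ uniformly. Thus $|g|\le3$ and $\int g^2\ge c\beta$. Also $|g'|\le C/\delta$. With $C_1$ large, we set
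$$\Sigma_0:=\tau_0+2b'g\,e_1\odot e_2,\qquad\sigma_0^h:=(1+C_1\beta)^{-1}(\tau_0+\tau_g).$$
Then $\sigma_0^h\in\cK_h$. Also $\Sigma_0\in\Kh\gamma$, because $\int_Ib'=0$ and $\partial_1\partial_2g=0$. By interpolation, $\|\Sigma_0\|_{H^s}\le C+C\beta^{1/2}\delta^{-s}\le C$. By \eqref{unf}, $\|\cT\Sigma_0-\Sigma_0\|\le C(h/\delta+h^{1/2})\le C\beta$, and so $\err(0)\le C\beta$.

We show that $\Sigma_0$ is stationary. The $\cY$-average $\sigma$ of any $\Xi\in\Kh\gamma$ is balanced and satisfies $\sigma e_3=0$. Hence $\sigma_{11}=n:\sigma\le1$. Testing with $(-\psi\,\Theta(x_1/\lambda),0,0)-w_1$ and letting $\lambda\to0$ gives $\la f,\Xi\ra\le\la f,\tau_0\ra=\la f,\Sigma_0\ra$. So the constant map $\Sigma_0$ solves \eqref{VI}.

By \eqref{EVI} there is $t\le T$ with $\la f,\sigma^h(t)-\tau_0\ra\ge-C\beta/T$. On the other hand, $\|R\|\le C\beta^{1/2}$ and
$$\la R,\Sigma_0-\tau_0\ra=\int_\Omega b'g\,(\psi'U+2x_3\psi g)\,dx=-\frac13\int g^2\,dx_1\le-c\beta.$$
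Thus \eqref{test}, with $\tau=\tau_0$, yields
$$-C\beta/T\le-c\beta+C\beta^{1/2}\|\sigma^h(t)-\Sigma_0\|.$$
The constants do not depend on $T$. For $T$ large and fixed we conclude that $\err(t)\ge c\beta^{1/2}-C\beta\ge ch^{\alpha(s)}$.
\end{proof}

\end{document}
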